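\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title[$PD_4$-complexes and groups of dimension 2]
{Fundamental classes of $PD_4$-complexes and groups of cohomological dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hillman's theorem that a minimal $PD_4$-complex
whose fundamental group $\pi$ is a 2-dimensional duality group
is determined by $\pi$ and its Stiefel-Whitney classes.
The proof needs neither his hypothesis on 2-torsion
nor the assumption that $\pi$ has one end.
With the equivariant intersection pairing as a further invariant,
it classifies all $PD_4$-complexes with $c.d.\pi=2$.
\end{abstract}

\keywords{cohomological dimension, fundamental class, intersection pairing,
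$PD_4$-complex, Wu class}

\subjclass{57P10}

\maketitle

The homotopy type of a $PD_4$-complex can be recovered from its Postnikov 2-stage,
its orientation character $w$ and the image of its fundamental class
in the homology of the 2-stage \cite{HK,BB}.
One would like to trade this last invariant for more familiar ones.
Hillman \cite{Hi} does so for certain 2-dimensional duality groups $\pi$,
that is, one-ended finitely presentable groups with $c.d.\pi=2$.
He first reduces the problem to {\it minimal\/} complexes,
whose equivariant intersection pairing vanishes (Theorem 19 of \cite{Hi}).
For these $\Pi=\pi_2$ is isomorphic to $\overline{H^2(\pi;\Z[\pi])}$,
and the Wu class $v_2$ is induced from a class in $H^2(\pi;\F)$.
The orbit of this class under the automorphisms of $(\pi,w)$
is called the {\it refined $v_2$-type}.
His main theorem (Theorem 45 of \cite{Hi}) says that the refined $v_2$-type
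determines a minimal complex, if the image of the symmetric square of $\Pi$ in
$\Z^w\otimes_{\Z[\pi]}\Gamma(\Pi)$ has no 2-torsion.
He checks this hypothesis for surface groups and solvable Baumslag-Solitar groups,
shows that it can fail, and predicts that it is unnecessary.

We shall prove the theorem for every finitely presentable group with $c.d.\pi=2$
and every $w$ (Theorem \ref{minimal}).
As in \cite{Hi}, the plan is to vary the map to the 2-stage
by elements of $H^2(\pi;\Pi)$.
Hillman follows the effect on the second $k$-invariant.
For this he shows that a cup product is an isomorphism,
by building a chain map from Fox derivatives.
He finds the effect only after multiplying by 2,
which is the source of his hypothesis.
He then bounds the number of orbits, and attains the bound by constructing examples.
We follow the fundamental class instead.
The effect on this class is given exactly by an addition formula
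(Lemma \ref{add}), whose cross term is read off from Poincar\'e duality.
What is left over is a class {\it mod\/} 2, and the Wu formula shows that it is zero.
No presentations, counting arguments or examples are needed.

The paper is arranged as follows.
Sections 1--3 fix notation and prove three general lemmas.
In \S4 these give Hillman's reduction theorem,
in its original generality (Theorem \ref{reduction}).
The addition formula is in \S5 and the main theorem is in \S6.
Its proof consists of Lemmas \ref{fibre}, \ref{lift}, \ref{add} and \ref{orbit}
and two further paragraphs, and does not depend on Lemma \ref{proj} or on \S4.
In \S7 we drop the assumption of minimality (Theorem \ref{general}),
and \S8 has some consequences and questions.
No result of \cite{Hi} is used before \S8.

Closely related work on manifolds is due to Hambleton, Kreck and Teichner \cite{HKT}.
By modified surgery they obtain the corresponding $s$-cobordism classification
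of closed oriented 4-manifolds, when $\pi$ has a finite aspherical 2-complex
and satisfies conditions on its Whitehead group and assembly maps.
The method of comparing two fundamental classes through Whitehead's functor
comes from \cite{HK}, and has been developed for infinite groups in
\cite{Hi}, \cite{HKPR} and \cite{Pa}.
(In \cite{HKPR} it is also used to reprove one step of \cite{HKT}.)
Three of our lemmas are known.
Lemma \ref{lift} is a case of the theorem of \cite{HK,BB} quoted at the outset,
and Lemmas \ref{proj} and \ref{split} are in \cite{Hi}.
We prove them here so that the argument is complete.
Lemma \ref{add} is a homological form, with local coefficients,
of the classical formula for the Pontryagin square of a sum \cite{Wh}.

\section{modules and the whitehead functor}

Fix a finitely presentable group $\pi$ and a homomorphism $w:\pi\to\{\pm1\}$,
and let $\Lambda=\Z[\pi]$.
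Modules are left $\Lambda$-modules.
An overbar converts a right module into a left one,
through the involution $\bar g=w(g)g^{-1}$,
and $A^\dagger=\overline{Hom_\Lambda(A,\Lambda)}$.
Unadorned tensor products are over $\Z$, with the diagonal action.
We write $A^w=\Z^w\otimes A$ and $A_w=\Z^w\otimes_\Lambda A=H_0(\pi;A^w)$,
and identify $A$ with $(\Lambda\otimes A)_w$ by $a\mapsto1\otimes a$.
Note that $Hom_\Lambda(A,\F)$ is the dual of the vector space $\F\otimes_\Lambda A$.

Let $\gamma:A\to\Gamma(A)$ be Whitehead's universal quadratic function.
There are natural homomorphisms $s:A\otimes A\to\Gamma(A)$,
$d:\Gamma(A)\to A\otimes A$ and $q:\Gamma(A)\to A/2A$, given by
\[
s(a\otimes b)=\gamma(a+b)-\gamma(a)-\gamma(b),\qquad
d\gamma(a)=a\otimes a,\qquad q\gamma(a)=a+2A.
\]
We need the following facts from \cite{Wh}.
The map $q$ is onto, its kernel is the image of $s$, and $sd=2$.
There is a splitting
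$\Gamma(A\oplus A')=\Gamma(A)\oplus s(A\otimes A')\oplus\Gamma(A')$.
If $S$ is a $\Z$-basis for $A$ then the elements $\gamma(a)$ and $s(a\otimes b)$,
indexed by the subsets $\{a\}$ and $\{a,b\}$ of $S$ with one or two elements,
form a $\Z$-basis for $\Gamma(A)$.

We keep the names $s$, $d$ and $q$ after applying the right exact functor $(-)_w$.
Thus there is an exact sequence
\begin{equation}\label{sq}
(A\otimes A)_w\xrightarrow{\ s\ }\Gamma(A)_w\xrightarrow{\ q\ }\F\otimes_\Lambda A\to0.
\end{equation}

\begin{lemma}\label{proj}
Suppose that $w$ is trivial on elements of order $2$.
Let $P$ be a projective module and $\delta\in\Gamma(P)_w$.
If $(\alpha\otimes\beta)d\delta=0$ for all $\alpha,\beta\in P^\dagger$ then $\delta=0$.
\end{lemma}

\begin{proof}
By adding a complementary summand we reduce to the case when $P$ is free.
Then $(P\otimes P)_w$ is a direct sum of copies of $(\Lambda\otimes\Lambda)_w$,
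and the projections have the form $\alpha\otimes\beta$.
Hence $d\delta=0$, and so $2\delta=sd\delta=0$.
Now $P$ has a $\Z$-basis on which $\pi$ acts freely.
The resulting basis of $\Gamma(P)$ is permuted by $\pi$,
with stabilizers of order at most 2.
As $w$ is trivial on these stabilizers, $\Gamma(P)_w$ is a free abelian group,
and so $\delta=0$.
\end{proof}

\section{postnikov stages}

Our spaces are based, connected and of the homotopy type of cell complexes.
Apart from fibres and universal covers, they have fundamental group
identified with $\pi$, and maps between them induce the identity of $\pi$.
Let $K=K(\pi,1)$, and write $c:X\to K$ for the classifying map of any such space $X$.
Evaluation on $\pi_2(X)=H_2(\widetilde X;\Z)$ gives the usual exact sequence
\begin{equation}\label{ev}
0\to H^2(\pi;A)\xrightarrow{\ c^*}H^2(X;A)\xrightarrow{\ ev\ }
Hom_\Lambda(\pi_2(X),A)\to H^3(\pi;A).
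\end{equation}
If $x\in H^2(X;A)$ and $\alpha:A\to A'$ is a homomorphism,
$\alpha x\in H^2(X;A')$ is the class obtained by change of coefficients.
The value of $u\in H^4(X;A)$ on $\xi\in H_4(X;\Z^w)$ is
$\langle u,\xi\rangle=u\cap\xi\in A_w$.

For a space $B$ and a module $A$ let $p:L_B(A)\to B$ be the fibration
with fibre $F=K(A,2)$ which has a section and realizes the action of $\pi$ on $A$.
It carries a class $\iota\in H^2(L_B(A);A)$ which evaluates to the identity
on $\pi_2(F)=A$.
Given a map $X\to B$, the rule $f\mapsto f^*\iota$ is a bijection from the
vertical homotopy classes of its lifts to $H^2(X;A)$. (See \S5.2 of \cite{Ba}.)
Let $f_x$ be the lift corresponding to $x$.

We have $H_1(F;\Z)=H_3(F;\Z)=0$ and $H_4(F;\Z)=\Gamma(A)$,
where $\gamma(a)$ is the image of $[\mathbb{CP}^2]$ under the map
$\mathbb{CP}^2\to F$ which represents $a$ on $\mathbb{CP}^1$ \cite{Wh}.
So the inclusion of the fibre induces a homomorphism
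\[
j:\Gamma(A)_w\to H_4(L_B(A);\Z^w),
\]
which is natural in $A$.
If $u$ and $v$ are classes of degree 2 on $L_B(A)$, with any coefficients,
then pulling back to $\mathbb{CP}^2$ shows that
\begin{equation}\label{cp2}
\langle u\cup v,j\gamma(a)\rangle=ev(u)(a)\otimes ev(v)(a).
\end{equation}
In particular, for all $\delta\in\Gamma(A)_w$ we have
\begin{align}
\langle\alpha\iota\cup\beta\iota,j\delta\rangle&=(\alpha\otimes\beta)d\delta
&&\text{for }\alpha,\beta\in A^\dagger,\label{form}\\
\langle(\alpha\iota)^2,j\delta\rangle&=\alpha(q\delta)
&&\text{for }\alpha\in Hom_\Lambda(A,\F).\label{square}
\end{align}

\begin{lemma}\label{fibre}
Let $\xi\in H_4(L_B(A);\Z^w)$.
If $p_*\xi=0$ and $p_*(\iota\cap\xi)=0$ then $\xi$ is in the image of $j$.
\end{lemma}

\begin{proof}
Rows 1 and 3 of the Serre spectral sequence $E^2_{m,n}=H_m(B;H_n(F;\Z)^w)$ vanish,
and the differentials leaving row 0 vanish because $p$ has a section.
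Hence
\[
\mathrm{Ker}(p_*)/\mathrm{Im}(j)=E^\infty_{2,2}\subseteq E^2_{2,2}=H_2(B;A^w).
\]
Cap product with $\iota$ respects the filtration by preimages of skeleta of $B$.
It therefore maps this spectral sequence to the one with coefficients $A^w$,
lowering $n$ by 2.
On the fibre it is the identity map from $H_2(F;\Z)=A$ to $H_0(F;A)=A$.
Since the edge homomorphism to row 0 is $p_*$,
the class of $\xi$ in $E^2_{2,2}$ is $p_*(\iota\cap\xi)$, which is 0.
\end{proof}

\section{$PD_4$-complexes and intersection pairings}

From now on $X$, $Y$ and $Z$ are $PD_4$-complexes with fundamental group $\pi$,
orientation character $w$ and chosen fundamental classes.
Such a complex is finitely dominated and may be taken to be 4-dimensional \cite{Wa67}.

Let $D:\overline{H^2(X;\Lambda)}\to\pi_2(X)$ be the duality isomorphism
$Du=u\cap[X]$.
For $u\in H^2(X;\Lambda)$ and $a\in A$ let $ua\in H^2(X;A)$
be the image of $u$ under the coefficient homomorphism $r\mapsto ra$.
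If $x\in H^2(X;A')$ then
\begin{equation}\label{dual}
\langle ua\cup x,[X]\rangle=a\otimes ev(x)(Du)\quad\text{in }(A\otimes A')_w.
\end{equation}
For $a=1\in\Lambda$ this is the relation between cup and cap products,
and the general case follows by change of coefficients.

The intersection pairing is the hermitean pairing
\[
\lambda_X(u,v)=\langle u\cup v,[X]\rangle=ev(v)(Du)\in\Lambda
\]
on $\overline{H^2(X;\Lambda)}$.
By (\ref{ev}) its radical is the image of $E=\overline{H^2(\pi;\Lambda)}$,
and we regard $\lambda_X$ as a pairing on the quotient.
Let
\[
e_X=Dc^*:E\to\pi_2(X).
\]
This is a monomorphism.
It is an isomorphism exactly when $\lambda_X=0$, that is, when $X$ is minimal.
(For general $\pi$ the term used in \cite{Hi} is ``strongly minimal''.)

\begin{lemma}\label{lift}
Let $f:X\to L$ and $g:Y\to L$ be $3$-connected maps.
If $f_*[X]=g_*[Y]$ and this class has infinite order,
there is a homotopy equivalence $h:X\to Y$ with $gh\simeq f$ and $h_*[X]=[Y]$.
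\end{lemma}

\begin{proof}
Make $g$ into a fibration. Its fibre $G$ is 2-connected.
Let $\kappa\in H^4(L;\pi_3(G))$ be the primary obstruction to a section.
Then $g^*\kappa=0$, since $g$ lifts through itself, and so
\[
\langle f^*\kappa,[X]\rangle=\langle\kappa,g_*[Y]\rangle=\langle g^*\kappa,[Y]\rangle=0.
\]
Hence $f^*\kappa=0$, by Poincar\'e duality.
As $X$ is 4-dimensional there is no further obstruction, and $f$ has a lift $h$.
If $h_*[X]=n[Y]$ then $ng_*[Y]=g_*[Y]$, so $n=1$.

The map $h$ is an isomorphism on $\pi_1$ and $\pi_2$,
and hence on $H^i(-;\Lambda)$ for $i\leq1$.
The formula $h_*(h^*u\cap[X])=u\cap[Y]$ now shows that
$\widetilde X\to\widetilde Y$ is an isomorphism on $H_3$ and $H_4$, as well as on $H_2$.
So $h$ is a homotopy equivalence.
\end{proof}

\section{reduction}

Let $g:X\to Z$ be a 2-connected map of degree 1,
with the sign of $[X]$ chosen so that $g_*[X]=[Z]$.
We recall the basic properties of surgery kernels (Lemmas 2.2 and 2.3 of \cite{Wa}).
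With any coefficients, $g$ is split surjective on homology
and split injective on cohomology, and
\[
N_g(A)=\{x\in H^2(X;A)\mid g_*(x\cap[X])=0\}
\]
is a complement to $g^*H^2(Z;A)$.
The module $M_g=\mathrm{Ker}(\pi_2(g))\cong H_3(Z,X;\Lambda)$
is finitely generated and projective.
Since $g$ is 2-connected, evaluation on $M_g$ gives natural isomorphisms
$N_g(A)\cong H^3(Z,X;A)\cong Hom_\Lambda(M_g,A)$.
Restricting $\lambda_X$ to $N_g(\Lambda)$ thus gives a pairing $\lambda_g$ on $M_g^\dagger$.

\begin{theorem}\label{reduction}
Suppose that $w$ is trivial on elements of order $2$.
Let $g:X\to Z$ and $g':Y\to Z$ be $2$-connected maps with $g_*[X]=g'_*[Y]=[Z]$.
Then $g\simeq g'h$ for some homotopy equivalence $h:X\to Y$
if and only if $\lambda_g$ and $\lambda_{g'}$ are isometric.
\end{theorem}

\begin{proof}
Such an $h$ has degree 1, and so induces an isometry.
Conversely, use an isometry to identify $M_g$ and $M_{g'}$ with one module $M$.
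Let $x\in N_g(M)$ and $y\in N_{g'}(M)$ correspond to $id_M$,
and let $f_x$ and $f_y$ be the associated lifts of $g$ and $g'$ to $L=L_Z(M)$.
These lifts are isomorphisms on $\pi_2$, since $\pi_2(L)=\pi_2(Z)\oplus M$.
They are onto on $\pi_3$, since $\pi_3(L)=\pi_3(Z)$,
while $g$ and $g'$ are onto on the outer terms of Whitehead's exact sequence
$\Gamma(\pi_2(Z))\to\pi_3(Z)\to H_3(\widetilde Z;\Z)\to0$ \cite{Wh}.
Thus they are 3-connected.

Let $\xi=f_{y*}[Y]-f_{x*}[X]$.
Then $p_*\xi=0$, and $p_*(\iota\cap\xi)=0$ by the choice of $x$ and $y$.
So $\xi=j\delta$ for some $\delta\in\Gamma(M)_w$, by Lemma \ref{fibre}.
By (\ref{form}),
\[
(\alpha\otimes\beta)d\delta=\lambda_{g'}(\alpha,\beta)-\lambda_g(\alpha,\beta)=0
\]
for all $\alpha,\beta\in M^\dagger$, and so $\delta=0$, by Lemma \ref{proj}.
Hence $f_{x*}[X]=f_{y*}[Y]$.
This class projects to $[Z]$, so has infinite order, and Lemma \ref{lift} applies.
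\end{proof}

\section{cup products}

In the remaining sections we assume that $c.d.\pi=2$, and take $B=K$.
For $x\in H^2(X;A)$ let $f_x:X\to L_K(A)$ be the corresponding lift of $c$, and put
\[
Q_X(x)=f_{x*}[X]\in H_4(L_K(A);\Z^w).
\]
If $x$ is induced from $\pi$ then $f_x$ factors through $K$, and so $Q_X(x)=0$.
A homomorphism $\alpha:A\to A'$ induces a map $L_K(A)\to L_K(A')$ over $K$,
for which $\alpha_*Q_X(x)=Q_X(\alpha x)$ and $\alpha_*j=j\Gamma(\alpha)$.

\begin{lemma}\label{add}
For all $x,y\in H^2(X;A)$,
\[
Q_X(x+y)=Q_X(x)+Q_X(y)+js\langle x\cup y,[X]\rangle.
\]
\end{lemma}

\begin{proof}
View $(x,y)$ as a class with coefficients $A\oplus A$, and let
\[
\eta=Q_X(x,y)-Q_X(x,0)-Q_X(0,y).
\]
Since $H_4(K;\Z^w)=0$ and $p_*(\iota\cap Q_X(z))=c_*(z\cap[X])$ is additive in $z$,
Lemma \ref{fibre} gives $\eta=j\delta$ for some $\delta\in\Gamma(A\oplus A)_w$.
Let $\alpha,\beta:A\oplus A\to A$ be the projections. Then
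\[
\Gamma(\alpha+\beta)-\Gamma(\alpha)-\Gamma(\beta)=s(\alpha\otimes\beta)d,
\]
as both sides send $\gamma(a,b)$ to $s(a\otimes b)$.
Evaluate on $\delta$, apply $j$ and use (\ref{cp2}) to get
\[
(\alpha+\beta)_*\eta-\alpha_*\eta-\beta_*\eta=js\langle\alpha\iota\cup\beta\iota,\eta\rangle.
\]
Here $(\alpha+\beta)_*\eta=Q_X(x+y)-Q_X(x)-Q_X(y)$ and $\alpha_*\eta=\beta_*\eta=0$,
while $\langle\alpha\iota\cup\beta\iota,\eta\rangle=\langle x\cup y,[X]\rangle$.
\end{proof}

\section{orbits of the fundamental class}

Since $\pi$ is finitely presentable and $c.d.\pi=2$,
the module $E$ is nonzero (Proposition VIII.6.7 of \cite{Br})
and is torsion free as an abelian group (Proposition 13.7.1 of \cite{Ge}).
Moreover, the map $ev$ in (\ref{ev}) is always onto.

\begin{lemma}\label{orbit}
Let $\theta:\pi_2(X)\to\Pi=\pi_2(Y)$ be an isomorphism such that $\theta e_X=e_Y$.
Choose $x\in H^2(X;\Pi)$ and $y\in H^2(Y;\Pi)$ with $ev(x)=\theta$ and $ev(y)=id_\Pi$.
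Then
\begin{enumerate}
\item[(i)] $Q_Y(y)-Q_X(x)=j\delta$ for some $\delta\in\Gamma(\Pi)_w$;
\item[(ii)] if $v_2(X)$ and $v_2(Y)$ are induced from the same class $v\in H^2(\pi;\F)$
then $q\delta=0$;
\item[(iii)] if $\delta$ is in the image of $\Pi\otimes e_Y(E)$ under $s$
then $\theta$ is induced by a homotopy equivalence $h:X\to Y$ with $h_*[X]=[Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi=Q_Y(y)-Q_X(x)$ and $b=p_*(\iota\cap\xi)\in H_2(\pi;\Pi^w)$.
For each $\phi\in H^2(\pi;\Lambda)$, equation (\ref{dual}) gives
\[
\phi\cap b=\langle c^*\phi\cup y,[Y]\rangle-\langle c^*\phi\cup x,[X]\rangle
=e_Y(\phi)-\theta e_X(\phi)=0.
\]
Let $R_*$ be a projective resolution of $\Z$ of length 2.
Then $b$ is a cycle in $(R_2\otimes\Pi)_w$,
and every homomorphism $\phi:R_2\to\Lambda$ is a cocycle.
Thus $(\phi\otimes1)(b)=0$ for all such $\phi$.
As $R_2$ is a summand of a free module, $b=0$.
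Since also $H_4(K;\Z^w)=0$, Lemma \ref{fibre} applies.

(ii) Let $\alpha\in Hom_\Lambda(\Pi,\F)$.
By (\ref{square}) and the Wu formula in $X$ and in $Y$,
\[
\alpha(q\delta)=\langle(\alpha\iota)^2,\xi\rangle
=\langle p^*v\cup\alpha\iota,\xi\rangle=\langle p^*v\cup\alpha\iota,j\delta\rangle.
\]
The last term is 0, because $p^*v$ vanishes on the fibre. Hence $q\delta=0$.

(iii) Write $\delta=\sum s(a_i\otimes e_Y(\phi_i))$,
and let $z=\sum(c^*\phi_i)a_i\in H^2(X;\Pi)$.
This class is induced from $\pi$, so $ev(z)=0$ and $Q_X(z)=0$.
By (\ref{dual}),
\[
s\langle z\cup x,[X]\rangle=\sum s(a_i\otimes\theta e_X(\phi_i))=\delta.
\]
Lemma \ref{add} now gives $Q_X(z+x)=Q_X(x)+j\delta=Q_Y(y)$.
This class has infinite order, since
$\langle p^*\phi\cup\iota,Q_Y(y)\rangle=e_Y(\phi)$ has infinite order
for any nonzero $\phi\in E$.
The maps $f_{z+x}$ and $f_y$ induce $\theta$ and $id_\Pi$ on $\pi_2$,
and $\pi_3(L_K(\Pi))=0$, so they are 3-connected.
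Now apply Lemma \ref{lift}.
\end{proof}

\begin{theorem}\label{minimal}
Let $\pi$ be a finitely presentable group with $c.d.\pi=2$,
and let $X$ and $Y$ be minimal $PD_4$-complexes
with fundamental group $\pi$ and orientation character $w$.
Then $v_2(X)$ and $v_2(Y)$ are induced from unique classes $v_X,v_Y\in H^2(\pi;\F)$,
and there is a homotopy equivalence $X\to Y$ inducing the identity of $\pi$
if and only if $v_X=v_Y$.
Hence $X\simeq Y$ if and only if $X$ and $Y$ have the same refined $v_2$-type.
\end{theorem}

\begin{proof}
Let $\phi\in E$, and let $u\in H^2(X;\F)$ be the image of $c^*\phi$
under the augmentation $\Lambda\to\F$. By (\ref{dual}),
\[
ev(v_2(X))(e_X(\phi))=\langle u\cup v_2(X),[X]\rangle=\langle u^2,[X]\rangle=0,
\]
since $H^4(\pi;\F)=0$.
As $e_X$ is onto, $ev(v_2(X))=0$.
So $v_X$ exists and is unique, by (\ref{ev}), and likewise for $v_Y$.

Wu classes are homotopy invariants, so the condition $v_X=v_Y$ is necessary.
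If it holds, apply Lemma \ref{orbit} with $\theta=e_Ye_X^{-1}$.
By (ii) and the exact sequence (\ref{sq}), $\delta$ is in the image of $s$.
Since $e_Y(E)=\Pi$, part (iii) gives the homotopy equivalence.
For the last assertion, change the identification of $\pi_1(Y)$ with $\pi$
by an automorphism of $(\pi,w)$.
\end{proof}

\section{complexes which are not minimal}

By (\ref{ev}) we may view $\lambda_X$ as a pairing on $\pi_2(X)^\dagger$.

\begin{lemma}\label{split}
There is a splitting $\pi_2(X)=e_X(E)\oplus P$, with $P$ finitely generated and projective.
Every homomorphism from $\pi_2(X)$ to $\Lambda$ vanishes on $e_X(E)$,
and so $\pi_2(X)^\dagger=P^\dagger$.
\end{lemma}

\begin{proof}
Let $\Pi=\pi_2(X)$.
The chain complex of $\widetilde X$ is chain homotopy equivalent to a complex $C_*$
of finitely generated projective modules, in degrees 0 to 4.
Its module of 2-cycles $U$ lies in an exact sequence
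\[
0\to U\to C_2\to C_1\to C_0\to\Z\to0.
\]
Since $c.d.\pi=2$ the image of $C_2$ in $C_1$ is projective,
and so $U$ is a summand of $C_2$.
Now $\Pi$ is the cokernel of $C_3\to U$, while $H^3(X;\Lambda)=0$ and
$\overline{H^4(X;\Lambda)}\cong\Z$, by duality.
So there is an exact sequence
\[
0\to\Pi^\dagger\to U^\dagger\to C_3^\dagger\to C_4^\dagger\to\Z\to0.
\]
As before, $\Pi^\dagger$ is a summand of $U^\dagger$,
and so it is finitely generated and projective.
Hence the exact sequence $0\to E\to\Pi\to\Pi^\dagger\to0$
given by (\ref{ev}) and $D$ splits.
Finally, each element of $\Pi^\dagger$ is $ev(v)$ for some $v$,
and $ev(v)(e_X(\phi))=\lambda_X(c^*\phi,v)=0$.
\end{proof}

\begin{theorem}\label{general}
Let $\pi$ be a finitely presentable group with $c.d.\pi=2$,
and let $X$ and $Y$ be $PD_4$-complexes
with fundamental group $\pi$ and orientation character $w$.
There is a homotopy equivalence $h:X\to Y$ inducing the identity of $\pi$
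and with $h_*[X]=[Y]$ if and only if $\lambda_X$ and $\lambda_Y$
are isometric over $\Lambda$ and either
\begin{enumerate}
\item[(a)] $v_2(X)$ and $v_2(Y)$ are induced from the same class in $H^2(\pi;\F)$; or
\item[(b)] $v_2(X)$ is not induced from $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only sufficiency needs proof.
By Lemma \ref{split} we may identify both $\pi_2(X)$ and $\pi_2(Y)$
with $\Pi=E\oplus P$, so that $e_X$ and $e_Y$ are the inclusion of $E$
and $\lambda_X=\lambda_Y$ on $\Pi^\dagger=P^\dagger$.
Let $\theta$ be any automorphism of $\Pi$ which is the identity on $E$ and on $\Pi/E$,
and take $x$, $y$ and $\delta$ as in Lemma \ref{orbit}.
Write
\[
\delta=\delta_E+s(t)+\delta_P,\quad\text{with }
\delta_E\in\Gamma(E)_w,\ t\in(P\otimes E)_w,\ \delta_P\in\Gamma(P)_w.
\]
If $\alpha,\beta\in P^\dagger$ then $\alpha\theta=\alpha$ and $\beta\theta=\beta$,
and so (\ref{form}) gives
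\[
(\alpha\otimes\beta)d\delta_P=(\alpha\otimes\beta)d\delta
=\lambda_Y(\alpha,\beta)-\lambda_X(\alpha,\beta)=0.
\]
Since $\pi$ is torsion free, $\delta_P=0$, by Lemma \ref{proj}.
Thus $q\delta=q\delta_E$ lies in $\F\otimes_\Lambda E$.
If it is 0 then $\delta_E$ comes from $E\otimes E$, by (\ref{sq}),
and part (iii) of Lemma \ref{orbit} gives $h$.
In case (a) we are done, by part (ii) of that lemma.

In case (b) we start with $\theta=id_\Pi$, and then correct it.
The function $\alpha\mapsto\langle(\alpha x)^2,[X]\rangle$ is linear on
$Hom_\Lambda(\Pi,\F)$.
This vector space is finite, being a quotient of $H^2(X;\F)$.
So there is an $\omega=(\phi,m)\in E\oplus P$ such that
\[
\langle(\alpha x)^2,[X]\rangle=\alpha(\omega)\quad\text{for all }\alpha\in Hom_\Lambda(\Pi,\F).
\]
We claim that $m$ has nonzero image in $\F\otimes_\Lambda P$.
Suppose not, and let $u\in H^2(X;\F)$ be the reduction of $c^*\phi$.
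Any $a\in H^2(X;\F)$ differs from $ev(a)x$ by a class induced from $\pi$,
and such classes have square 0. Hence
\[
\langle a^2,[X]\rangle=ev(a)(\omega)=ev(a)(e_X(\phi))=\langle u\cup a,[X]\rangle,
\]
by (\ref{dual}). Thus $v_2(X)=u$, contrary to (b).

Choose a linear map $\F\otimes_\Lambda P\to\F\otimes_\Lambda E$
which sends the class of $m$ to $q\delta$.
Since $P$ is projective, this is induced by a homomorphism $\tau:P\to E$.
Extend $\tau$ by 0 on $E$, and replace $\theta$ by $id_\Pi+\tau$
and $x$ by $x+\tau x$.
Let $\delta'$ be the new element given by Lemma \ref{orbit}.
For all $\alpha\in Hom_\Lambda(\Pi,\F)$, equation (\ref{square}) gives
\[
\alpha(q\delta')=\alpha(q\delta)+\langle(\alpha\tau x)^2,[X]\rangle
=\alpha(q\delta)+\alpha(\tau\omega)=0.
\]
So $q\delta'=0$, and the first paragraph applies.
\end{proof}

On allowing automorphisms of $\pi$ and a change of sign of $[Y]$,
we obtain the classification sought in \cite{Hi}.
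When $c.d.\pi=2$ the homotopy type of $X$ is determined by the isomorphism class
of the system formed by $\pi$, $w$, $\pm\lambda_X$ and, when it exists,
the class in $H^2(\pi;\F)$ which induces $v_2(X)$.
(For free groups see \cite{Hi04}.)

\section{some questions}

We first note two consequences which draw on known existence theorems.
Every class in $H^2(\pi;\F)$ is realized by a minimal complex (Theorem 34 of \cite{Hi}).
So Theorem \ref{minimal} gives a bijection between the homotopy types
of minimal complexes and the orbits of $Aut(\pi,w)$ on $H^2(\pi;\F)$.
Next, suppose that $v_2(X)$ is not induced from $\pi$,
and let $Z$ be any minimal complex with the same $\pi$ and $w$.
By Theorem 22 of \cite{Hi} there is a 2-connected degree-1 map $Y\to Z$
with $\lambda_Y\cong\lambda_X$, and then $X\simeq Y$, by Theorem \ref{general}.
Thus every such $Z$ is a minimal model for $X$.
This answers the second of the questions at the end of \cite{Hi}.

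Our arguments leave the following questions untouched.
\begin{enumerate}
\item If $\pi$ has a finite aspherical 2-complex then, by Theorem \ref{minimal},
each orientable minimal complex is homotopy equivalent to one of the smooth doubles
constructed in \S3 of \cite{HKT}.
Is every finite minimal complex with $c.d.\pi=2$
homotopy equivalent to a closed 4-manifold?
\item The proof of Lemma \ref{add} uses only that $H_4(\pi;\Z^w)=0$.
Is there a version for 2-stages with nonzero $k$-invariant
which leads to a classification when $c.d.\pi=3$?
\end{enumerate}

\begin{thebibliography}{HKPR}

\bibitem[Ba]{Ba} Baues, H.-J. {\it Obstruction Theory},
Lecture Notes in Mathematics 628, Springer-Verlag (1977).

\bibitem[BB]{BB} Baues, H.-J. and Bleile, B.
Poincar\'e duality complexes in dimension four,
Algebr. Geom. Topol. 8 (2008), 2355--2389.

\bibitem[Br]{Br} Brown, K. S. {\it Cohomology of Groups},
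Graduate Texts in Mathematics 87, Springer-Verlag (1982).

\bibitem[Ge]{Ge} Geoghegan, R. {\it Topological Methods in Group Theory},
Graduate Texts in Mathematics 243, Springer-Verlag (2008).

\bibitem[HK]{HK} Hambleton, I. and Kreck, M.
On the classification of topological 4-manifolds with finite fundamental group,
Math. Ann. 280 (1988), 85--104.

\bibitem[HKT]{HKT} Hambleton, I., Kreck, M. and Teichner, P.
Topological 4-manifolds with geometrically 2-dimensional fundamental groups,
J. Topol. Anal. 1 (2009), 123--151.

\bibitem[Hi04]{Hi04} Hillman, J. A.
$PD_4$-complexes with free fundamental group,
Hiroshima Math. J. 34 (2004), 295--306.

\bibitem[Hi]{Hi} Hillman, J. A.
$PD_4$-complexes and 2-dimensional duality groups, arXiv:1303.5486;
also in {\it 2019--20 MATRIX Annals}, 57--109.
(Theorem numbers refer to the arXiv text.)

\bibitem[HKPR]{HKPR} Hillman, J. A., Kasprowski, D., Powell, M. and Ray, A.
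Homotopy classification of 4-manifolds with 3-manifold fundamental group,
arXiv:2508.07504.

\bibitem[Pa]{Pa} Pavlov, K. V.
Homotopy classification of 4-manifolds with fundamental group $\Z/p\rtimes\Z$,
arXiv:2608.03245.

\bibitem[Wa67]{Wa67} Wall, C. T. C.
Poincar\'e complexes: I, Ann. of Math. 86 (1967), 213--245.

\bibitem[Wa]{Wa} Wall, C. T. C. {\it Surgery on Compact Manifolds},
second edition, Mathematical Surveys and Monographs 69,
American Mathematical Society (1999).

\bibitem[Wh]{Wh} Whitehead, J. H. C.
A certain exact sequence, Ann. of Math. 52 (1950), 51--110.

\end{thebibliography}

\end{document}
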